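\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\out}[1]{\langle #1\rangle}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\Hist}{Hist}

\title{Rankings of Vertices and their Application to\\ Subgame Perfection in Quantitative Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a quantitative reachability game, several players move a token on a finite directed graph, and each of them wants it to visit his own target set as early as possible. Brihaye, Bruy\`ere, Meunier and Raskin proved that such a game always has a finite-memory subgame perfect equilibrium (SPE), and that one can be computed.

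We give a short proof of this theorem from the definitions. Each player keeps a list of the vertices, and one step of backward induction sorts these lists anew. As there are finitely many lists, the process enters a cycle, and this cycle, read backwards, is an SPE. The proof also gives a stronger conclusion: the only memory needed is the number of moves played so far, modulo a fixed period. In an independent section, we give a direct proof that the existence of an SPE with bounded costs is decidable.
\end{abstract}

\section{Introduction}

Multiplayer games on graphs model systems made of several components, each with a goal of its own. A basic quantitative goal is to reach a given set of states in as few steps as possible, which leads to \emph{quantitative reachability games}. A stable behaviour of the whole system is described by an equilibrium. In a \emph{Nash equilibrium} (NE), nobody gains by changing his strategy alone. In a \emph{subgame perfect equilibrium} (SPE), this remains true after every history, including those that the strategies were not meant to produce.

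An equilibrium can be implemented if its strategies need finite memory and can be computed. The main theorem of Brihaye, Bruy\`ere, Meunier and Raskin~\cite[Section~4]{BBMR15} states that every quantitative reachability game has an SPE of this kind. The difficulty is that costs range over an infinite set, so that an iterative computation on costs has no evident reason to stop or to repeat. In this article we show that the difficulty disappears if one computes with orders instead of costs.

\medskip\noindent{\bf Contributions~~}
First, we give a new proof of this theorem. Backward induction uses costs only to compare vertices, and the comparisons at one step can be obtained from those at the following step. It can therefore be run on \emph{rankings}, which consist of one linear order of the vertices per player. Rankings form a finite set, so the pigeonhole principle provides a cycle. One induction along a play shows that this cycle defines an SPE. No earlier result is used, not even the existence of an SPE or the one-step deviation property.

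The equilibrium that we obtain is \emph{periodic}: each move depends only on the current vertex and on the time modulo some $p\le(|V|!)^{|\Pi|}$, where $V$ is the set of vertices and $\Pi$ the set of players. It remembers neither who has deviated nor who has reached his target. To our knowledge, this strengthening is new.

Second, the main theorem of~\cite{BBMR15} comes with a corollary on the \emph{constrained} existence of an SPE, in which each player's cost must respect a given bound. For completeness we prove this too, by a separate argument. The other results of~\cite{BBMR15}, which concern more general cost functions, are not treated here.

\medskip\noindent{\bf Related work~~}
Backward induction gives SPEs in finite game trees~\cite{Kuhn53}. Their existence in quantitative reachability games follows by taking a limit of equilibria of truncated games~\cite{FL83,BBDG13}, an argument that says nothing about memory.

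The proof in~\cite{BBMR15} describes the outcomes of SPEs by a transfinite elimination of plays, and appeals to the existence theorem to know that some plays survive. It then bounds finite costs by K\"onig's lemma, proves termination by a well-quasi-order, and defines each stage in monadic second-order logic. Finally it assembles an equilibrium from lasso plays extracted from B\"uchi automata.

Brihaye, Bruy\`ere, Goeminne, Raskin and van den Bogaard~\cite{BBGRB20} replace the sets of plays by numerical labels, and the logic by counter graphs. They work in the product of the game with the sets of players who have reached their targets, use the one-step deviation property, and quote the existence of SPEs from~\cite{BBDG13}. They prove that constrained existence is PSPACE-complete; see also~\cite{BBGT21} for finite-memory solutions to constrained problems. Their labelling is a precursor of the negotiation function~\cite{BRB21} and of its weak variant, with which Brice recently shortened the existence proof for weak SPEs in mean-payoff games~\cite{Brice26}. All these methods characterize \emph{every} equilibrium outcome. Ours builds a single equilibrium, which is why it can be so much shorter. For qualitative reachability, memory can be avoided altogether by using randomization~\cite{AMS26}.

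Two earlier ideas are close to our construction. Zinkevich, Greenwald and Littman~\cite{ZGL05} proposed to read the cycles of value iteration in general-sum Markov games as cyclic equilibria. What we add is the passage from values to rankings, which forces an exact cycle to occur. Bruy\`ere, Le~Roux, Pauly and Raskin~\cite{BLPR17} exhibit equilibria driven by a counter in a particular family of games, from which Example~\ref{ex:three} is adapted. Our section on constrained existence uses the self-generating sets of Abreu, Pearce and Stacchetti~\cite{APS90}, and Abreu's principle of punishing a deviator by his worst equilibrium~\cite{Abreu88}, which is also used in~\cite{BBMR15}.

\medskip\noindent{\bf Organization of the article~~}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:constrained} deals with constrained existence, and Section~\ref{sec:conclusion} raises some questions.

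\section{Preliminaries}\label{sec:prelim}

This section presents the games and the equilibria under study. The model is that of~\cite{BBMR15}.

\subsection{Quantitative Reachability Games}

\begin{definition}
A \emph{quantitative reachability game} $\G$ consists of
\begin{itemize}
\item a finite set $\Pi$ of players,
\item a finite directed graph $(V,E)$ in which every vertex has a successor,
\item a partition $(V_i)_{i\in\Pi}$ of $V$, player $i$ being the one who moves from the vertices of $V_i$,
\item a target set $T_i\subseteq V$ for each player $i$.
\end{itemize}
\end{definition}

A \emph{play} is an infinite path $\rho=\rho_0\rho_1\ldots$ of the graph. Its \emph{cost} for player $i$, which he wants to minimize, is
\[
\lambda_i(\rho)=\min\{t\in\IN \mid \rho_t\in T_i\},\qquad\text{with }\min\emptyset=+\infty .
\]
A \emph{history} is a finite path $h=h_0\ldots h_t$; we write $|h|=t$ and $\Last(h)=h_t$. An \emph{initialized} game $(\G,v_0)$ has a designated first vertex $v_0$, and $\Hist(v_0)$ is the set of histories that start there.

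\subsection{Strategies and Subgame Perfect Equilibria}

A \emph{strategy} of player $i$ selects a successor of $\Last(h)$ for each history $h$ that ends in $V_i$. We regard a \emph{strategy profile}, made of one strategy per player, as a single map $\bar\sigma$ on histories. It is \emph{finite-memory} if $\bar\sigma(h)$ is determined by $\Last(h)$ and by the state of a deterministic finite automaton that has read $h$. It is \emph{periodic}, with period $p\ge1$, if $\bar\sigma(h)$ is determined by $\Last(h)$ and $|h|\bmod p$. A periodic profile is finite-memory, the automaton being a cycle with $p$ states.

For a history $h$, we denote by $\out{\bar\sigma}_h$ the play that begins with $h$ and then follows $\bar\sigma$. The \emph{cost} of $\bar\sigma$ in $(\G,v_0)$ is the vector $(\lambda_i(\out{\bar\sigma}_{v_0}))_{i\in\Pi}$. An \emph{$i$-deviation after $h$} is a play $\rho'$ that begins with $h$ and in which all players other than $i$ then follow $\bar\sigma$:
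\[
\rho'_{t+1}=\bar\sigma(\rho'_0\ldots\rho'_t)\qquad\text{whenever } t\ge|h| \text{ and } \rho'_t\notin V_i .
\]
These are exactly the plays that player $i$ can obtain after $h$ by changing his own strategy, possibly at infinitely many histories. The next definition thus says that $\bar\sigma$ is an NE in every subgame.

\begin{definition}
A profile $\bar\sigma$ is a \emph{subgame perfect equilibrium} (SPE) of $(\G,v_0)$ if $\lambda_i(\out{\bar\sigma}_h)\le\lambda_i(\rho')$ for all $h\in\Hist(v_0)$, all $i\in\Pi$ and all $i$-deviations $\rho'$ after $h$.
\end{definition}

\section{Finite-Memory SPEs}\label{sec:main}

In this section we prove the main theorem of~\cite{BBMR15}, in the following stronger form.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a quantitative reachability game $\G$, constructs a finite-memory profile that is an SPE of $(\G,v_0)$ for every $v_0\in V$. This profile is periodic, with period at most $(|V|!)^{|\Pi|}$.
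\end{theorem}

Before the proof, let us see on an example that the dependence on time cannot be removed.

\begin{example}\label{ex:three}
The game of Figure~\ref{fig:three}, adapted from the game $G_3$ of~\cite{BLPR17}, has players $0,1,2$, with indices taken modulo $3$. Player $i$ moves from $v_i$, and $T_i=\{a_{i+1},c_i\}$. Suppose that the token is at $v_i$ at time $t$. If player $i$ leaves the triangle, he pays $t+3$. If he passes the token on, he pays $t+2$ when the next player leaves, and at least $t+5$ otherwise. Hence an SPE prescribes leaving at time $t$ iff it prescribes passing at time $t+1$. Every SPE of $(\G,v_0)$ thus has period $2$, and makes different moves from $v_0$ at times $0$ and $3$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=1pt,minimum size=6.5mm}]
\foreach \k in {0,1,2}{
  \node[vx] (v\k) at (0,-1.1*\k) {$v_{\k}$};
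  \node[vx] (a\k) at (1.6,-1.1*\k) {$a_{\k}$};
  \node[vx] (b\k) at (3.2,-1.1*\k) {$b_{\k}$};
  \node[vx] (c\k) at (4.8,-1.1*\k) {$c_{\k}$};
  \path[->] (v\k) edge (a\k) (a\k) edge (b\k) (b\k) edge (c\k) (c\k) edge[loop right] (c\k);
}
\path[->] (v0) edge (v1) (v1) edge (v2) (v2) edge[bend left=55] (v0);
\end{tikzpicture}
\caption{A game in which every SPE needs memory.}\label{fig:three}
\end{figure}

The proof of Theorem~\ref{thm:main} has two ingredients:
\begin{itemize}
\item a map $\Phi$ on a finite set, which performs one step of backward induction;
\item the fact that every infinite backward orbit of $\Phi$, and so every cycle, yields an SPE.
\end{itemize}

\subsection{Rankings}

A \emph{ranking} $r$ gives each player $i$ a list in which every vertex occurs once. We write $r_i(v)$ for the position of $v$ in this list. Intuitively, the earlier a vertex is listed, the more player $i$ would like the token to be there. There are $(|V|!)^{|\Pi|}$ rankings.

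\begin{definition}
Let $r$ be a ranking.
\begin{itemize}
\item For $j\in\Pi$ and $v\in V_j$, let $f_r(v)$ be the successor of $v$ that comes first in the list of player~$j$.
\item Let $\Phi(r)$ be the ranking in which each player $i$ lists first the vertices of $T_i$, and then all other vertices $v$ by nondecreasing value of $r_i(f_r(v))$. The order inside $T_i$, and all ties, are settled by a fixed order on $V$.
\end{itemize}
\end{definition}

By construction, if $r'=\Phi(r)$, then for all $i\in\Pi$ and $u,v\in V$,
\begin{equation}\label{eq:sort}
u\notin T_i \ \text{ and }\ r'_i(u)\le r'_i(v)
\quad\Longrightarrow\quad
v\notin T_i \ \text{ and }\ r_i(f_r(u))\le r_i(f_r(v)).
\end{equation}

\subsection{Construction of a Periodic SPE}

\begin{lemma}\label{lem:orbit}
Let $r^0,r^1,\ldots$ be rankings such that $r^t=\Phi(r^{t+1})$ for all $t$, and put $f_t=f_{r^{t+1}}$. Then the profile $\bar\sigma(h)=f_{|h|}(\Last(h))$ is an SPE of $(\G,v_0)$ for every $v_0$.
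\end{lemma}

\begin{proof}
Let $h$ be a history, let $\rho=\out{\bar\sigma}_h$, and let $\rho'$ be an $i$-deviation after $h$. Suppose that $n=\lambda_i(\rho')<\lambda_i(\rho)$. Then $\rho'_n\in T_i$, whereas $\rho_t\notin T_i$ for all $t\le n$. Since both plays begin with $h$, we have $n>|h|$. We show by induction that
\[
r^t_i(\rho_t)\le r^t_i(\rho'_t)\qquad\text{for } |h|\le t\le n .
\]
For $t=|h|$ the two vertices are equal. If the inequality holds for some $t<n$, then
\[
r^{t+1}_i(\rho_{t+1})\;=\;r^{t+1}_i(f_t(\rho_t))\;\le\; r^{t+1}_i(f_t(\rho'_t))\;\le\; r^{t+1}_i(\rho'_{t+1}).
\]
The first inequality is given by~\eqref{eq:sort}. The second one is an equality if $\rho'_t\notin V_i$, because $\rho'$ then follows $\bar\sigma$. If $\rho'_t\in V_i$, it holds because $f_t(\rho'_t)$ minimizes $r^{t+1}_i$ among the successors of $\rho'_t$.

Thus $\rho_n\notin T_i$ and $r^n_i(\rho_n)\le r^n_i(\rho'_n)$. By~\eqref{eq:sort} we get $\rho'_n\notin T_i$, a contradiction.
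\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from any ranking, and apply $\Phi$ until some ranking $r$ occurs for the second time. Then $\Phi^p(r)=r$ for some $p$ with $1\le p\le(|V|!)^{|\Pi|}$. The rankings $r^t=\Phi^{(-t)\bmod p}(r)$ satisfy $r^t=\Phi(r^{t+1})$, so the profile of Lemma~\ref{lem:orbit} is an SPE. It has period $p$, and the algorithm returns its tables of moves $f_0,\ldots,f_{p-1}$.
\end{proof}

Notice that $\Phi$ is computed by sorting $|\Pi|$ lists, so the algorithm runs in exponential time. It can also be run in polynomial working space. Indeed, the ranking reached after $(|V|!)^{|\Pi|}$ iterations lies on the cycle, and both $p$ and each $r^t$ can be recomputed from it with counters of polynomially many bits.

\section{Constrained Existence}\label{sec:constrained}

We now turn to the corollary that accompanies the main theorem in~\cite{BBMR15}. Nothing in this section is needed for Theorem~\ref{thm:main}. Let $K=(\IN\cup\{+\infty\})^\Pi$, ordered componentwise.

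\begin{theorem}\label{thm:constrained}
Given $(\G,v_0)$ and $c\in K$, one can decide whether some SPE has cost at most $c$. If so, one can construct a finite-memory SPE with cost at most $c$.
\end{theorem}

We show that positive and negative answers both have finite certificates.

\subsection{Self-Generating Sets}

The \emph{type} of a history $h$ is the pair $(\Last(h),I)$, where $I$ is the set of players whose target is not visited by $h$. If $h$ has type $s=(v,I)$ and $u$ is a successor of $v$, then $hu$ has type $s\cdot u=(u,\{i\in I\mid u\notin T_i\})$.

A \emph{promise} is a pair $(v,x)\in V\times K$, where $x_i$ stands for the time that player $i$ still has to wait. Its \emph{type} is $(v,\{i\mid x_i>0\})$. We define $x^-\in K$ by $x^-_i=\max(0,x_i-1)$, with $+\infty-1=+\infty$.

\begin{definition}
A set $W$ of promises is \emph{self-generating} if the following holds for each $(v,x)\in W$, where $s$ is the type of $(v,x)$ and $i$ is the player with $v\in V_i$:
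\begin{itemize}
\item[(a)] for some successor $u$ of $v$, the promise $(u,x^-)$ is in $W$ and has type $s\cdot u$;
\item[(b)] for every successor $u$ of $v$, some $(u,y)\in W$ of type $s\cdot u$ satisfies $y_i\ge x_i^-$.
\end{itemize}
A \emph{certificate} for $z\in K$ is a finite self-generating set that contains $(v_0,z)$, this promise being required to have the type of the history $v_0$.
\end{definition}

\begin{lemma}\label{lem:sound}
From a certificate for $z$, one can construct a finite-memory SPE with cost $z$.
\end{lemma}

\begin{proof}
Fix witnesses for (a) and (b) for each promise of the certificate. We label each history by a promise of the same type, starting with $(v_0,z)$ for the history $v_0$. If $h$ has label $(v,x)$, let $\bar\sigma(h)$ be the vertex $u$ given by (a), and label $hu$ by $(u,x^-)$. Label the other one-step extensions of $h$ by the promises given by (b). The labels are computed by a finite automaton, so $\bar\sigma$ is finite-memory.

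Let $h$ have label $(v,x)$, and let $i\in\Pi$. If $h$ visits $T_i$, then $x_i=0$ and all plays beginning with $h$ have the same cost for player $i$. Suppose that it does not. Since labels have the correct type, the $i$-th component of the label becomes $0$ exactly when $T_i$ is first visited. Until then, it decreases by exactly one per step along $\out{\bar\sigma}_h$, and by at most one per step along any $i$-deviation $\rho'$ after $h$; in both cases an infinite value stays infinite. Hence $\lambda_i(\out{\bar\sigma}_h)=|h|+x_i\le\lambda_i(\rho')$. So $\bar\sigma$ is an SPE, and taking $h=v_0$ shows that its cost is $z$.
\end{proof}

\begin{lemma}\label{lem:complete}
If some SPE has cost $z$, then $z$ has a certificate.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ be such an SPE. Associate with each $h\in\Hist(v_0)$ the promise $(\Last(h),x)$ with $x_i=\max(0,\lambda_i(\out{\bar\sigma}_h)-|h|)$, which has the type of $h$. The set $W_0$ of these promises contains $(v_0,z)$ and is self-generating. Indeed, (a) is witnessed by the promise of $h\bar\sigma(h)$. Condition (b) is witnessed by the promise of $hu$, since $\out{\bar\sigma}_{hu}$ is an $i$-deviation after $h$ when $\Last(h)\in V_i$.

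Give $\IN\cup\{+\infty\}$ its usual compact topology, in which $n\to+\infty$, and let $W_1$ be the closure of $W_0$ in $V\times K$. The map $x\mapsto x^-$ is continuous, and the promises of a given type form an open and closed set. It follows that $W_1$ is self-generating: given a convergent sequence in $W_0$, pass to a subsequence along which the type is constant and all witnesses for (a) and (b) converge, and take their limits as witnesses.

For each type occurring in $W_1$ and each player $i$, choose a promise of this type in $W_1$ with the largest $i$-th component. It exists by compactness. Let $B\in\IN$ bound the finite components of $z$ and of these finitely many promises, and let $W$ consist of the promises of $W_1$ whose finite components are all at most $B$. The set $W$ is finite and contains $(v_0,z)$. It satisfies (a) because $x\mapsto x^-$ preserves the bound $B$, and (b) because it contains the chosen promises.
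\end{proof}

\subsection{Decision Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:constrained}]
Say that a profile $\bar\sigma$ \emph{fails by time $n$} if, for some player $i$,
\begin{itemize}
\item $c_i\le n$ and $\lambda_i(\out{\bar\sigma}_{v_0})>c_i$, or
\item some $i$-deviation $\rho'$ after some $h\in\Hist(v_0)$ satisfies $\lambda_i(\rho')\le n$ and $\lambda_i(\rho')<\lambda_i(\out{\bar\sigma}_h)$.
\end{itemize}
Both conditions involve only positions $0,\ldots,n$ of the plays, and the second forces $|h|<n$. They can thus be checked on the restriction of $\bar\sigma$ to the histories of $\Hist(v_0)$ of length less than $n$. The restrictions that do not fail, for $n=0,1,\ldots$, form the levels of a finitely branching tree, whose infinite branches are the SPEs with cost at most $c$. By K\"onig's lemma, there is no such SPE iff some level is empty.

By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, there is such an SPE iff some $z\le c$ has a certificate. We therefore search in parallel for an empty level and, by enumerating the finite sets of promises, for a certificate for some $z\le c$. Exactly one search succeeds. If it is the second, Lemma~\ref{lem:sound} provides the required SPE.
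\end{proof}

This procedure comes with no complexity bound. For the exact complexity of the problem, see~\cite{BBGRB20}.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have obtained finite-memory SPEs in quantitative reachability games from the cycles of a sorting map on a finite set. As a by-product, a clock modulo a fixed period is always a sufficient memory.

We leave two questions. Our algorithm may iterate $\Phi$ for a long time, and we do not know whether some SPE can always be constructed in polynomial time. Moreover, the argument uses that a move adds the same amount to a player's cost wherever the token is, so that comparisons between vertices are preserved. It would be interesting to know whether periodic SPEs still exist when each player has his own weights on the edges.

\end{document}
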